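\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\ch}{\mathbf{1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Eig}{\mathcal{E}}
\newcommand{\h}{\mathbf{h}}

\begin{document}
\title{Sarnak's conjecture for subquadratic word growth without nilsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of McNamara's theorem that unpretentious multiplicative functions are logarithmically orthogonal to sequences of subquadratic word growth. Beyond textbook facts, it uses the Matom\"aki--Radziwi\l\l--Tao estimate at rational frequencies and the linear forms estimate for Selberg sieve weights. It needs no nilmanifolds, no Host--Kra or Frantzikinakis--Host structure theorem, and no Gowers uniformity of the primes. The only structural step is a pigeonhole argument in Hilbert space.
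\end{abstract}
\maketitle

\section{Introduction}

Let $\lambda$ be the Liouville function. Several classical results about primes say that
\[
\lim_{N\to\infty}\E_{n\le N}\lambda(n)b(n)=0
\]
for a simple sequence $b$. Constant $b$ corresponds to the prime number theorem, periodic $b$ to primes in progressions, and $b(n)=e^{2\pi i n\alpha}$ to the estimates of Vinogradov and Davenport. Sarnak predicted the same conclusion for every sequence of zero entropy. We are concerned with the version of his conjecture studied in \cite{TaoEquiv}.

\begin{conj}[Logarithmic Sarnak conjecture]
If $(X,T)$ is a topological system of zero entropy, then $\E^{\log}_{n\le N}\lambda(n)F(T^nx)\to0$ for every $F\in C(X)$ and $x\in X$.
\end{conj}

\begin{defn}
A \emph{word} of length $k$ is a vector $w\in\C^k$. For a finite-valued sequence $b$, let $p_b(k)$ be the number of such $w$ for which
\[
\limsup_{N\to\infty}\E^{\log}_{n\le N}\ch_{(b(n+1),\dots,b(n+k))=w}>0.
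\]
\end{defn}

Frantzikinakis and Host \cite{FH} proved the conjecture for sequences of linear word growth, and McNamara \cite{McN} extended this to subquadratic growth. Later, Huang, Xu and Ye \cite{HXY} treated sublinear mean complexity, and Kanigowski, Lema\'nczyk, Richter and Ter\"av\"ainen \cite{KLRT} strengthened McNamara's application to local Fourier uniformity. We know of no other proof of the subquadratic theorem itself.

Call a $1$-bounded multiplicative function $a$ \emph{unpretentious} if, for every Dirichlet character $\chi$,
\[
\inf_{|t|\le N}\sum_{p\le N}\frac{1-\operatorname{Re}(a(p)\chi(p)p^{-it})}{p}\longrightarrow\infty\qquad(N\to\infty).
\]
The condition of the same name in \cite{McN} implies this one, and $\lambda$ satisfies it \cite[(1.12)]{MRT}. Our purpose is to reprove the main theorem of \cite{McN}.

\begin{thm}[McNamara]\label{main}
Let $a\colon\N\to S^1$ be completely multiplicative and unpretentious. Let $b\colon\N\to\C$ be finite-valued and $1$-bounded, with $\liminf_{k\to\infty}p_b(k)/k^2=0$. Then
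\[
\lim_{N\to\infty}\E^{\log}_{n\le N}a(n)b(n)=0.
\]
\end{thm}

The choice $a=b=\lambda$ shows that $p_\lambda(k)\ge\delta k^2$ for some $\delta>0$. We also recover McNamara's theorem on approximate words, without its entropy hypothesis and with $\e$ in place of $\sqrt{2\e}$.

\begin{thm}\label{approx}
Let $a$ be as above, let $b$ be $1$-bounded and let $\e>0$. Suppose that for every $\delta>0$ there are $k$ and a set $\Sigma$ of at most $\delta k$ words of length $k$ with the following property: for all $n$ outside a set of logarithmic density zero, $(b(n+h))_{h\le k}$ is within $\e$ of $\Sigma$ in the supremum norm. Then $\limsup_{N}|\E^{\log}_{n\le N}a(n)b(n)|\le\e$.
\end{thm}

The appendix extends both results to all unpretentious $1$-bounded multiplicative functions. We do not address the separate theorem of \cite{McN} that is conditional on higher order Fourier uniformity.

The proof of Theorem \ref{main} in \cite{McN} uses the structure theorem of \cite{FH2} to split off a Bernoulli factor, and the Host--Kra theorem \cite{HK} to reduce to nilcharacters. It then uses the Gowers uniformity of the primes \cite{GT10,GT12,GTZ} and equidistribution on nilmanifolds to compute a fourth moment. None of these results is used below, either directly or through the two theorems that we quote.

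Here is an outline. We apply the entropy decrement argument at the start, to $a$ itself. This leaves a statement about a single, arbitrary ergodic system: if $f$ is orthogonal to the periodic functions, then for most $x$ and most primes $p$ the word $(f(T^{ph}x))_{h\le k}$ is nearly orthogonal to every word in the aperiodic part of $b$. With $o(k^2)$ words, a fourth moment bound $O(k^{-2})$ for each word would suffice. As only an upper bound is needed, the primes can be replaced by a sieve weight. Irrational eigenfunctions fail this bound by a factor of $k$, which is regained by sliding the word.

The main new step concerns a function $g$ orthogonal to all eigenfunctions. Either $g$ satisfies the fourth moment bound, or $g$ correlates with a function $\phi$ that is \emph{twisted rigid}:
\[
T^r\phi\approx\psi\phi
\]
for some integer $r$ and some eigenfunction $\psi$ whose eigenvalue is not a root of unity of small order. This one approximate identity gives the fourth moment bound for $\phi$. The Hahn--Banach theorem then completes the proof.

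\subsection{Background and notation}\label{background}

We write $[N]=\{1,\dots,N\}$ and $e(\alpha)=e^{2\pi i\alpha}$. The symbol $\E$ denotes a uniform average, and $\E^{\log}$ an average with weights proportional to $1/n$. The letter $p$ denotes a prime, and $p\sim P$ means $P<p\le2P$. Constants implied by $\ll$ are absolute. Systems are invertible and preserve a probability measure, $T\phi$ means $\phi\circ T$, and $\|\cdot\|$ is the $L^2$ norm. We use the following standard facts.

\begin{itemize}
\item In an ergodic system, an \emph{eigenfunction} of \emph{frequency} $\rho\in\R/\Z$ is a function $\psi$ with $|\psi|=1$ and $T\psi=e(\rho)\psi$. It is determined by $\rho$ up to a constant factor. Choosing one for each frequency that occurs gives an orthonormal basis $\Psi$ of a closed subspace $\Eig$. Projection onto $\Eig$ is a conditional expectation, so it preserves $1$-boundedness. The unitary operators $\phi\mapsto\psi\,T^n\phi$ preserve $\Eig^\perp$.

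\item Wiener's lemma states that, in an ergodic system,
\begin{equation}\label{wiener}
\lim_{N\to\infty}\E_{|n|\le N}|\langle T^nu,v\rangle|^2=\sum_{\psi\in\Psi}|\langle u,\psi\rangle|^2|\langle v,\psi\rangle|^2\qquad(u,v\in L^2).
\end{equation}

\item For a function $F$ on a product of $s$ finite sets, put
\[
\|F\|_\Box^{2^s}=\E_{n^0,n^1}\prod_{\omega\in\{0,1\}^s}\mathcal C^{|\omega|}F(n_1^{\omega_1},\dots,n_s^{\omega_s}),
\]
where $\mathcal C$ is complex conjugation. If $F_i$ is $1$-bounded and does not depend on the $i$th variable, then $s$ applications of Cauchy--Schwarz give
\begin{equation}\label{box}
|\E\,FF_1\cdots F_s|\le\|F\|_\Box.
\end{equation}

\item We write $\mathbf H$ for Shannon entropy and $\mathbf I$ for mutual information. By Pinsker's inequality, the mean of a $[0,1]$-valued function of $(A,B)$ changes by at most $\sqrt{\mathbf I(A;B)}$ when $B$ is replaced by a copy independent of $A$.

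\item A two-sided sequence that is not periodic contains at least $k+1$ words of length $k$. This is the Morse--Hedlund theorem.
\end{itemize}

\subsection{Acknowledgments}
Several ideas come from McNamara \cite{McN}: taking the worst word, dilating by primes, discarding periodic points, using the fourth moment, and sliding the word in the case of an eigenfunction. The entropy decrement argument is Tao's \cite{Tao}; see also \cite{TT}. The removal of a weight by Cauchy--Schwarz in Lemma \ref{transfer} follows Frantzikinakis, Host and Kra \cite{FHK}. Twisted rigidity is a weak form of the structure found by Conze and Lesigne \cite{CL} and by Gowers \cite{Gow98}. Lemma \ref{inverse} starts, as Gowers does, from the large Fourier coefficients of derivatives, and its pigeonhole step is modelled on Croot and Sisask \cite{CS}. For the use of Hahn--Banach, see \cite{Gow10}. Second moment arguments like that of Section \ref{sec3} appear in \cite{McN,KLRT}.

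\section{Main Argument}

We use the following qualitative form of \cite[Theorem 1.7]{MRT}, with logarithmic averages obtained by partial summation.

\begin{thm}[Matom\"aki--Radziwi\l\l--Tao]\label{mrt}
If $a$ is $1$-bounded, multiplicative and unpretentious, and $\alpha$ is rational, then
\[
\lim_{H\to\infty}\limsup_{N\to\infty}\E^{\log}_{n\le N}|\E_{h\le H}a(n+h)e(h\alpha)|=0.
\]
\end{thm}

Let $a,b$ be as in Theorem \ref{main}, and let $L$ be a limit point of $\E^{\log}_{n\le N}a(n)b(n)$. We must show that $L=0$. On the compact space
\[
X=(S^1)^\Z\times b(\N)^\Z\times\prod_p\Z/p\Z,
\]
let $T$ shift the two sequences and add $1$ to each residue. Let $f$ and $f'$ be the zeroth entries of the two sequences, and let $R_p$ be the residue modulo $p$. Extend $a$ and $b$ arbitrarily to obtain a point $x_0=(a,b,0)\in X$. Along a subsequence, the measures $\E^{\log}_{n\le N}\delta_{T^nx_0}$ converge weakly to an invariant measure $\mu$ with $\int ff'\,d\mu=L$. The $R_p$ are independent and uniformly distributed. Fix an ergodic decomposition $\mu=\int\mu_\omega\,d\omega$.

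\begin{cor}\label{periodic}
With respect to $\mu$, and to almost every $\mu_\omega$, the function $f$ is orthogonal to every $L^2$ function fixed by a positive power of $T$.
\end{cor}

\begin{proof}
Let $\alpha$ be rational. By Theorem \ref{mrt}, $\E_{h\le H}e(h\alpha)T^hf\to0$ in $L^1(\mu)$. For any invariant measure, these averages converge in $L^2$ to the projection of $f$ onto the $e(-\alpha)$-eigenspace. This projection therefore vanishes for $\mu$ and, by Fatou's lemma, for almost every $\mu_\omega$. The countably many eigenspaces in question span all functions fixed by a positive power of $T$.
\end{proof}

\subsection{The Entropy Decrement Argument}

\begin{prop}\label{entropy}
Let $\Sigma$ be a finite nonempty set of $1$-bounded words of length $k$, and put $\Phi_d=\max_{w\in\Sigma}|\E_{h\le k}w_hT^{dh}f|$. Then
\[
\int\Phi_1\,d\mu\le\limsup_{P\to\infty}\E_{p\sim P}\int\Phi_p\,d\mu.
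\]
\end{prop}

\begin{proof}
For bounded $F$ and fixed $p$ we have $\E^{\log}_{n\le N}p\ch_{p\mid n}F(n)=\E^{\log}_{n\le N}F(pn)+o(1)$. Since $a(pn+ph)=a(p)a(n+h)$ and $|a(p)|=1$, this gives
\begin{equation}\label{dilate}
\int\Phi_1\,d\mu=\int p\ch_{R_p=0}\,\Phi_p\,d\mu.
\end{equation}

Fix $\e>0$ and a finite-valued $1$-bounded measurable function $\tilde f$ with $|\tilde f-f|\le\e$. Define $\tilde\Phi_d$ using $\tilde f$ in place of $f$. Put
\[
A_j=(T^h\tilde f)_{1\le h\le(k+1)2^j},\qquad B_j=(R_p)_{p\le2^j},\qquad u_j=2^{-j}\mathbf H(A_j\mid B_j),
\]
and let $\iota_p=\mathbf I(A_j;R_p)$ for $p\sim2^{j-1}$. Shifting only permutes the values of $B_{j-1}$, so splitting $A_j$ into halves gives
\[
\mathbf H(A_j\mid B_{j-1})\le2\mathbf H(A_{j-1}\mid B_{j-1}).
\]
By the chain rule and the independence of the residues,
\[
\mathbf H(A_j\mid B_{j-1})-\mathbf H(A_j\mid B_j)=\sum_{p\sim2^{j-1}}\mathbf I\big(A_j;R_p\mid(R_{p'})_{p'<p}\big)\ge\sum_{p\sim2^{j-1}}\iota_p.
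\]
Thus $2^{-j}\sum_{p\sim2^{j-1}}\iota_p\le u_{j-1}-u_j$, and so $\sum_p\iota_p/p<\infty$. As $\sum_p1/p$ diverges, $\liminf_P\E_{p\sim P}\iota_p=0$.

For $p\sim2^{j-1}$, the sum $\sum_{s=0}^{p-1}\ch_{R_p+s=0}\,T^s\tilde\Phi_p$ is a $[0,1]$-valued function of $(A_j,R_p)$. By invariance, its mean is $\int p\ch_{R_p=0}\tilde\Phi_p\,d\mu$. If $R_p$ is replaced by an independent copy, the mean becomes $\int\tilde\Phi_p\,d\mu$. Pinsker's inequality and \eqref{dilate} now give
\[
\int\Phi_1\,d\mu\le\int\Phi_p\,d\mu+2\e+\sqrt{\iota_p}.
\]
Average over $p\sim P$, along values of $P$ for which $\E_{p\sim P}\iota_p\to0$, and then let $\e\to0$.
\end{proof}

What remains is the following statement, which does not involve multiplicative functions.

\begin{thm}\label{ergodic}
Let $\Y$ be a nonempty set of non-periodic two-sided sequences with values in a fixed finite subset of the closed unit disk. Let $\LL_k$ be the set of words of length $k$ occurring in members of $\Y$, and suppose that $\liminf_k|\LL_k|/k^2=0$. In an ergodic system, define
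\[
S_k(\phi)=\limsup_{P\to\infty}\E_{p\sim P}\int\max_{w\in\LL_k}|\E_{h\le k}w_hT^{ph}\phi|.
\]
If $f\in L^2$ is orthogonal to all eigenfunctions of rational frequency, then $S_k(f)\to0$ as $k\to\infty$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{ergodic}]
Let $\Y$ consist of the non-periodic two-sided sequences all of whose words occur in $b$ with positive upper logarithmic density. Then $|\LL_k|\le p_b(k)$. There are only countably many words over $b(\N)$, so for almost every $x$ the sequence $y(x)=(f'(T^hx))_{h\in\Z}$ is periodic or belongs to $\Y$.

The restriction of $f'$ to the set where $y(x)$ has least period $q$ is fixed by $T^q$. By Corollary \ref{periodic}, these sets contribute nothing to $\int ff'\,d\mu$. In particular, we may assume that $\Y$ is nonempty. On the invariant set where $y(x)\in\Y$, average $ff'$ over $k$ shifts. Proposition \ref{entropy} with $\Sigma=\LL_k$ and the reverse Fatou lemma give
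\[
|L|\le\int\Phi_1\,d\mu\le\limsup_{P\to\infty}\E_{p\sim P}\int\Phi_p\,d\mu\le\int S_k^\omega(f)\,d\omega,
\]
where $S^\omega_k$ is computed using $\mu_\omega$. The right side tends to zero by Corollary \ref{periodic}, Theorem \ref{ergodic} and dominated convergence.
\end{proof}

For the rest of the section we fix $\Y$ and an ergodic system as in Theorem \ref{ergodic}. Each $S_k$ is a seminorm bounded by the $L^1$ norm. Cutting a word into two pieces and using invariance shows that $(k+l)S_{k+l}\le kS_k+lS_l$. By Fekete's lemma,
\begin{equation}\label{fekete}
S(\phi):=\lim_{k\to\infty}S_k(\phi)=\inf_kS_k(\phi).
\end{equation}
So $S$ is also a seminorm bounded by the $L^1$ norm.

\subsection{Fourth Moments along the Primes}

Fix a smooth function $\sigma\colon\R\to[0,1]$ supported on $[-1,1]$ with $\sigma(0)=1$, and let $c_\sigma=\int_0^\infty|\sigma'|^2$. Given $N$ and $z$, put $R=N^{1/200}$, $W=\prod_{p\le z}p$ and
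\[
\nu(m)=\frac{\varphi(W)\log R}{c_\sigma W}\bigg(\sum_{\substack{d\mid m\\ d\text{ squarefree}}}\lambda(d)\,\sigma\Big(\frac{\log d}{\log R}\Big)\bigg)^2,
\]
where $\varphi$ is Euler's function. Our second quoted result is the sieve estimate of Goldston--Y\i ld\i r\i m and Green--Tao \cite{GT08}. We state the case of \cite[Proposition 8.3]{CFZ} that we need.

\begin{thm}[Linear forms estimate]\label{sieve}
Let $L_1,\dots,L_m\colon\Z^8\to\Z$ be fixed, pairwise non-proportional, nonzero linear forms, with $m\le16$. If $z\to\infty$ sufficiently slowly with $N$, then the average of $\prod_i\nu(WL_i(x)+1)$ over any translate of $[N]^8$ is $1+o(1)$.
\end{thm}

It follows that for each $k$ there is a fixed modulus $W=W_k$ such that, for all large $N$ and all $\ell\in[W]$ coprime to $W$,
\begin{equation}\label{majorant}
\big\|\nu\big(W(n_1+n_2+n_3+n_4)+\ell\big)-1\big\|_\Box\le k^{-2},
\end{equation}
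the norm being taken on $[N]^4$. To see this, first let $z$ grow slowly. For $\ell=1$, expanding the sixteenth power of the norm and applying Theorem \ref{sieve} to each term gives $o(1)$. For general $\ell$, choose $n_0$ with $Wn_0+1\equiv\ell$ modulo every prime in $(z,R]$. Then $\nu(Wn+\ell)=\nu(W(n+n_0)+1)$, which only translates the box. Finally, if every fixed $z$ violated \eqref{majorant} for arbitrarily large $N$, then so would some arbitrarily slowly growing $z$.

For a $1$-bounded function $\phi$, a $1$-bounded word $w$ of length $k$, and $\h\in[k]^4$, write
\[
G(d)=\int|\E_{h\le k}w_hT^{hd}\phi|^4,\qquad
I_\h(d)=\int T^{h_1d}\phi\cdot T^{h_2d}\phi\cdot T^{h_3d}\bar\phi\cdot T^{h_4d}\bar\phi.
\]
Thus $G(d)=\E_\h\,w_{h_1}w_{h_2}\bar w_{h_3}\bar w_{h_4}I_\h(d)$.

\begin{lem}\label{transfer}
With $W=W_k$,
\[
\limsup_{P\to\infty}\E_{p\sim P}G(p)\ll k^{-2}+\max_{\ell\in[W]}\limsup_{N\to\infty}\E_{n\le N}G(Wn+\ell).
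\]
\end{lem}

\begin{proof}
Let $P$ be large in terms of $W$, and let $N=\lfloor P/W\rfloor-1$. Each $p\sim P$ equals $Wn+\ell$ with $N\le n\le3N$ and $\ell\in[W]$ coprime to $W$. There are $\gg WN/\log N$ such primes, and each has $\nu(p)\gg\varphi(W)W^{-1}\log N$.

For independent uniform $n_i\in[N]$, the sum $n=n_1+\dots+n_4$ takes each value in $[N,3N]$ with probability $\gg1/N$. Since $\nu G\ge0$,
\[
\E_{p\sim P}G(p)\ll\max_{\substack{\ell\in[W]\\(\ell,W)=1}}\E_{n_1,\dots,n_4\le N}\,\nu(Wn+\ell)G(Wn+\ell).
\]
In the integral $I_\h(Wn+\ell)$, replace $x$ by $T^{-W\sum_jh_jn_j}x$. The $i$th factor then does not depend on $n_i$. By \eqref{box} and \eqref{majorant}, replacing $\nu$ by $1$ changes the last average by at most $k^{-2}$. Finally, $n$ takes each value with probability at most $1/N$, so the resulting average is at most $4\E_{m\le4N}G(Wm+\ell)$.
\end{proof}

\begin{defn}
A $1$-bounded function $\phi$ is \emph{$k$-flat} if all but at most $3k^2$ tuples $\h\in[k]^4$ satisfy
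\[
\limsup_{N\to\infty}|\E_{n\le N}I_\h(W_kn+\ell)|\le2k^{-2}\qquad\text{for every }\ell\in[W_k].
\]
\end{defn}

For such $\phi$, the right side of Lemma \ref{transfer} is $O(k^{-2})$. Apply H\"older's inequality and bound the maximum over words by a sum. Together with \eqref{fekete}, this gives
\begin{equation}\label{flat}
S(\phi)^4\le S_k(\phi)^4\ll|\LL_k|/k^2\qquad\text{whenever $\phi$ is $k$-flat.}
\end{equation}

\subsection{Eigenfunctions and Twisted Rigidity}

We begin with eigenfunctions. This is the only place where the non-periodicity of the members of $\Y$ is used.

\begin{lem}\label{eigen}
If $\psi$ is an eigenfunction of irrational frequency $\theta$, then $S(\psi)=0$.
\end{lem}

\begin{proof}
Put $\hat w(\alpha)=\E_{h\le k}w_he(h\alpha)$ and $M(\alpha)=\max_{w\in\LL_k}|\hat w(\alpha)|$. Fix $\alpha$, a word $w$ attaining $M=M(\alpha)$, and $y\in\Y$ containing $w$.

Form a graph on the words of length $k$ in $y$ by joining words that occur at consecutive positions. It is connected, and it has more than $k$ vertices by Morse--Hedlund. So the ball of radius $\lfloor Mk/4\rfloor$ about $w$ contains at least $Mk/4$ words. Along an edge, $|\hat w(\alpha)|$ changes by at most $2/k$, so it is at least $M/2$ throughout this ball. Hence
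\[
M(\alpha)^5\le\frac{64}{k}\sum_{w\in\LL_k}|\hat w(\alpha)|^4.
\]

For $\phi=\psi$ we have $G(d)=|\hat w(d\theta)|^4$. Its mean on any infinite progression is $\int_0^1|\hat w|^4\le\int_0^1|\hat w|^2\le1/k$. Lemma \ref{transfer} therefore gives
\[
S_k(\psi)^5\le\limsup_{P\to\infty}\E_{p\sim P}M(p\theta)^5\ll|\LL_k|/k^2,
\]
and the lemma follows from \eqref{fekete}.
\end{proof}

The other functions are sorted according to the size of
\[
m_g(d)=\sup_{\psi\in\Psi}|\langle\psi\,T^dg,g\rangle|.
\]
Note that $m_g(-d)=m_g(d)$. The case where $m_g$ is small is the usual generalized von Neumann argument.

\begin{lem}\label{uniform}
If $g$ is $1$-bounded and $\E_{d\le N}m_g(d)\to0$, then $g$ is $k$-flat for every $k$.
\end{lem}

\begin{proof}
Take $\phi=g$ and $W=W_k$. In all but at most $3k^2$ tuples, some entry differs from the other three. By symmetry, suppose it is $h_4$, and put $c_i=W(h_4-h_i)\ne0$ for $i\le3$. We show that
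\[
\beta:=\limsup_{N\to\infty}|\E_{n\le N}I_\h(Wn+\ell)|=0.
\]

Replacing $n$ by $n+n_1+n_2+n_3$ and averaging over $n_i\in[M_i]$ does not change $\beta$. Next replace $x$ by $T^{-W\sum_{i\le3}h_in_i}x$. For $i\le3$, the $i$th factor of the integrand now does not depend on $n_i$. The fourth factor is $T^{h_4(Wn+\ell)+\sum_ic_in_i}\bar g$. Write $\Delta_du=T^du\cdot\bar u$ and $d_i=c_i(n_i-n_i')$. By \eqref{box} and H\"older's inequality,
\[
\beta^8\le\E_{n_1,n_1'\le M_1}\E_{n_2,n_2'\le M_2}\big\|\E_{n_3\le M_3}T^{c_3n_3}\Delta_{d_2}\Delta_{d_1}g\big\|^2.
\]
Here the average of a nonnegative function of $d_i$ is at most $3|c_i|$ times its uniform average over the integers in $[-|c_i|M_i,|c_i|M_i]$.

Put $v=\Delta_{d_1}g$ and let $M_3\to\infty$. By the mean ergodic theorem, the squared norm tends to $\sum_\chi|\langle T^{d_2}v,\chi v\rangle|^2$, where $\chi$ runs over the at most $|c_3|$ members of $\Psi$ fixed by $T^{c_3}$. By \eqref{wiener} and Bessel's inequality,
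\[
\lim_{M\to\infty}\E_{|d|\le M}|\langle T^dv,\chi v\rangle|^2\le\sup_{\psi\in\Psi}|\langle v,\psi\rangle|^2=m_g(d_1)^2.
\]
Letting $M_2\to\infty$ therefore gives $\beta^8\le3|c_2c_3|\,\E_{n_1,n_1'\le M_1}m_g(d_1)^2$. This tends to zero as $M_1\to\infty$.
\end{proof}

When $m_g$ is not small, we find a twisted rigid function correlating with $g$. It is essential that the size of the correlation does not depend on the accuracy requested.

\begin{lem}\label{inverse}
Let $g\in\Eig^\perp$ be $1$-bounded, with $\limsup_N\E_{d\le N}m_g(d)>0$. There is $c>0$ with the following property. For every $\e>0$ and every finite $F\subset\R/\Z$, there are a $1$-bounded $\phi\in\Eig^\perp$, an integer $r$, and an eigenfunction $\psi$ with frequency outside $F$, such that
\[
|\langle\phi,g\rangle|\ge c\qquad\text{and}\qquad\|T^r\phi-\psi\phi\|\le\e.
\]
\end{lem}

\begin{proof}
There is $\eta\in(0,1)$ such that, for arbitrarily large $N$, the set $D=\{d\in[N]:m_g(d)>\eta\}$ has at least $\eta N$ elements. For $d\in D$, choose an eigenfunction $\psi_d$ such that the unitary operator $U_d=\psi_dT^d$ makes $\langle U_dg,g\rangle$ real and greater than $\eta$. Let $\xi_d$ be the frequency of $\psi_d$.

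\emph{Step 1: many candidates for $\phi$.} For $t\in D$, put
\[
D_t=\{d\in D:|\langle U_dg,U_tg\rangle|\ge\eta^2/2\},\qquad\phi_t=\frac1N\sum_{d\in D_t}U_dg.
\]
Each $\phi_t$ is $1$-bounded and lies in $\Eig^\perp$. We have
\[
\eta^2\le\|\E_{d\in D}U_dg\|^2\le\frac{\eta^2}{2}+\E_{t\in D}\frac{|D_t|}{|D|}.
\]
So at least $\eta^3N/4$ values of $t$ satisfy $|D_t|\ge\eta^3N/4$. Call these values \emph{good}. For good $t$ we have $\langle\phi_t,g\rangle\ge c:=\eta^4/4$.

\emph{Step 2: the candidates cluster.} Let $\Gamma$ be the set of pairs $(n,\psi)\in\Z\times\Psi$ with $|n|\le N$ and $|\langle\psi T^ng,g\rangle|\ge\eta^2/2$. By Bessel's inequality, each $n$ occurs in at most $4\eta^{-4}$ pairs. Thus $|\Gamma|\le KN$, where $K=12\eta^{-4}$. The operator
\[
V\colon\ell^2(\Gamma)\to L^2,\qquad Vu=N^{-1/2}\sum_{(n,\psi)\in\Gamma}u(n,\psi)\,\psi T^ng,
\]
therefore has Hilbert--Schmidt norm at most $\sqrt K$. Let $\mathcal B$ be the image of the closed unit ball. For any $\delta>0$, at most $K/\delta^2$ singular values of $V$ exceed $\delta$. So $\mathcal B$ lies within $\delta$ of a ball of radius $\sqrt K$ in a subspace of dimension at most $K/\delta^2$. Hence $\mathcal B$ can be partitioned into at most $Q$ sets of diameter at most $\e/2$, where $Q$ depends on $\eta$ and $\e$ but not on $N$.

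Both $\phi_t$ and $U_t^{-1}\phi_t$ belong to $\mathcal B$. Indeed, for $d\in D_t$, each of $U_d$ and $U_t^{-1}U_d$ is a unimodular constant times an operator $\psi T^n$ with $(n,\psi)\in\Gamma$, where $n=d$ and $n=d-t$ respectively. Each of the two functions is thus $Vu$ for a vector $u$ with at most $N$ nonzero entries, all of modulus $N^{-1/2}$.

By the pigeonhole principle, there is a set $D'$ of at least $\eta^3N/(4Q^2)$ good values such that
\[
\|\phi_t-\phi_{t'}\|\le\e/2,\qquad\|U_t^{-1}\phi_t-U_{t'}^{-1}\phi_{t'}\|\le\e/2\qquad(t,t'\in D').
\]
These inequalities imply $\|U_tU_{t'}^{-1}\phi_t-\phi_t\|\le\e$. Now $U_tU_{t'}^{-1}=\bar\psi\,T^{t-t'}$ for an eigenfunction $\psi$ of frequency $\xi_{t'}-\xi_t$. Therefore $\|T^{t-t'}\phi_t-\psi\phi_t\|\le\e$.

\emph{Step 3: avoiding $F$.} Suppose that $\xi_d$ is constant on $J\subset D$. The $\psi_d$ with $d\in J$ are then proportional, so
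\[
\eta^2|J|^2\le\Big\|\sum_{d\in J}U_dg\Big\|^2\le N\sum_{|n|\le N}|\langle T^ng,g\rangle|=o(N^2),
\]
by \eqref{wiener} and $g\perp\Eig$. Thus each frequency is taken $o(N)$ times, uniformly in the frequency. For $N$ large and any $t\in D'$, we can therefore choose $t'\in D'$ with $\xi_{t'}\notin\xi_t+F$. Take $\phi=\phi_t$ and $r=t-t'$.
\end{proof}

The next computation does the job of equidistribution on nilmanifolds in \cite{McN}.

\begin{lem}\label{rigid}
For each $k$ there are $\e>0$ and a finite set $F\subset\R/\Z$ with the following property. Suppose that $\phi$ is $1$-bounded and $\|T^r\phi-\psi\phi\|\le\e$, where $r\in\Z$ and $\psi$ is an eigenfunction of frequency $\rho\notin F$. Then $\phi$ is $k$-flat.
\end{lem}

\begin{proof}
Let $W=W_k$ and $\e=1/(4k^7W)$. Let $F$ consist of the rationals with denominator at most $2k^6W^2$. Induction on $j\ge0$ gives $\|T^{jr}\phi-e(\binom j2r\rho)\psi^j\phi\|\le j\e$. Applying $T^n$, we get
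\begin{equation}\label{iterate}
\Big\|T^{n+jr}\phi-e\Big(\tbinom j2r\rho+jn\rho\Big)\psi^j\,T^n\phi\Big\|\le j\e\qquad(n\in\Z).
\end{equation}

For $\h\in[k]^4$, put
\[
s_1=h_1+h_2-h_3-h_4,\qquad s_2=h_1^2+h_2^2-h_3^2-h_4^2.
\]
If both vanish, then $(h_3,h_4)$ is a permutation of $(h_1,h_2)$. This accounts for at most $2k^2$ tuples. Fix any other tuple and write $I=I_\h$.

If $s_1\ne0$, apply $T^{jr}$ to the integrand of $I(d)$ and use \eqref{iterate} on each factor. The powers of $\psi$ cancel, leaving
\[
|I(d)-e(jds_1\rho)I(d)|\le4j\e.
\]
If $s_1=0$, use \eqref{iterate} on the $i$th factor of $I(d+jr)$, with $(h_id,jh_i)$ in place of $(n,j)$. The powers of $\psi$ multiply to $\psi^{js_1}=1$, leaving
\[
|I(d+jr)-\gamma_je(jds_2\rho)I(d)|\le4jk\e,
\]
where $|\gamma_j|=1$ and $\gamma_j$ does not depend on $d$. In either case there are $r'\in\{0,r\}$, an integer $s$ with $0<|s|\le2k^2$, and unimodular constants $\gamma_j$ such that
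\[
|I(d+jr')-\gamma_je(jds\rho)I(d)|\le4jk\e\qquad(d\in\Z,\ j\ge0).
\]

Put $d=Wn+\ell$, and average over $n\le N$ and $j\in\{W,2W,\dots,k^4W\}$. The error is at most $k^{-2}$. Since $W$ divides $j$, the shift by $jr'$ changes the average over $n$ by $o(1)$. By Cauchy--Schwarz,
\[
|\E_{n\le N}I(Wn+\ell)|\le k^{-2}+\Big(\E_{n\le N}\big|\E_j\gamma_je\big(js\rho(Wn+\ell)\big)\big|^2\Big)^{1/2}+o(1).
\]
As $\rho\notin F$, the $k^4$ frequencies $jsW\rho$ are distinct modulo $1$. The mean square therefore tends to $k^{-4}$, and the right side tends to $2k^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ergodic}]
The projection of $f$ onto $\Eig$ lies in the closed span of the eigenfunctions of irrational frequency. By Lemma \ref{eigen} and continuity, $S$ vanishes there. We may therefore assume that $f\in\Eig^\perp$.

Suppose that $S(f)>0$. Since $S$ is a seminorm bounded by the $L^1$ norm, the Hahn--Banach theorem gives a $1$-bounded $g_0$ with $\langle f,g_0\rangle=S(f)$ and $|\langle\phi,g_0\rangle|\le S(\phi)$ for all $\phi\in L^1$. Let $g$ be half the projection of $g_0$ onto $\Eig^\perp$. Then $g$ is nonzero and $1$-bounded, and
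\begin{equation}\label{dual}
|\langle\phi,g\rangle|\le S(\phi)\qquad(\phi\in\Eig^\perp).
\end{equation}

We claim that there is $c>0$ such that, for every $k$, some $k$-flat $\phi\in\Eig^\perp$ has $|\langle\phi,g\rangle|\ge c$. If $\E_{d\le N}m_g(d)\to0$, Lemma \ref{uniform} allows us to take $\phi=g$. Otherwise, apply Lemma \ref{inverse} with the $\e$ and $F$ supplied by Lemma \ref{rigid}.

Now \eqref{flat} and \eqref{dual} give $c^4\ll|\LL_k|/k^2$ for every $k$. This contradicts $\liminf_k|\LL_k|/k^2=0$. Theorem \ref{ergodic} follows, and with it Theorem \ref{main}.
\end{proof}

\section{Proof of Theorem \ref{approx}}\label{sec3}

Construct $L$ and $\mu$ as before, with the closed unit disk in place of $b(\N)$. Given $\delta$, choose $k$ and $\Sigma$ as in the hypothesis. Projecting entries onto the unit disk, we may assume that the words of $\Sigma$ are $1$-bounded. Averaging over $k$ shifts gives $|L|\le\e+\int\Phi_1\,d\mu$.

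Take $\phi=f$ on an ergodic component for which Corollary \ref{periodic} holds. For $h\ne h'$, the mean ergodic theorem gives $\E_{n\le N}\langle T^{(h-h')(Wn+\ell)}f,f\rangle\to0$. Bounding the fourth power by the square, we obtain
\[
\limsup_{N\to\infty}\E_{n\le N}G(Wn+\ell)\le1/k.
\]
Lemma \ref{transfer} and H\"older's inequality then give
\[
\limsup_{P\to\infty}\E_{p\sim P}\int\Phi_p\,d\mu_\omega\ll(|\Sigma|/k)^{1/4}\le\delta^{1/4}.
\]
By Proposition \ref{entropy} and the reverse Fatou lemma, $|L|\le\e+O(\delta^{1/4})$. Let $\delta\to0$. \qed

\appendix
\section{General multiplicative functions}

Let $a$ be $1$-bounded, multiplicative and unpretentious. Suppose first that $\sum_p(1-|a(p)|)/p=\infty$. Then $|a(n)|$ is at most the product of $|a(p)|$ over the primes $p\le z$ dividing $n$ exactly once. This periodic majorant has mean
\[
\prod_{p\le z}\Big(1-(1-|a(p)|)(p^{-1}-p^{-2})\Big),
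\]
which tends to zero as $z\to\infty$. So $|a|$ has mean zero, and both theorems are immediate.

If the series converges, replace $S^1$ by the closed unit disk in the definition of $X$. Only \eqref{dilate} needs to change. The identities $a(pn+ph)=a(p)a(n+h)$ for $h\le k$ hold outside a set of $n$ of density at most $k/p$. Hence \eqref{dilate} holds with an error of at most $\tau_p=1-|a(p)|+k/p$. Since $\sum_p(\iota_p+\tau_p)/p<\infty$, we have $\liminf_P\E_{p\sim P}(\iota_p+\tau_p)=0$. Proposition \ref{entropy} follows as before, and the remaining arguments are unchanged.

\end{document}
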